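\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,mathrsfs,amssymb,amsmath}
\usepackage{fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{span}

\begin{document}

\title{Group majorization, polar representations, and the convolution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A compact group of orthogonal transformations orders Euclidean space
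  by inclusion of the convex hulls of its orbits. Eaton and Perlman
  proved that, for groups generated by reflections, the functions
  decreasing in this order form a class closed under convolution.
  Eaton asked which other groups have this property. We prove that
  every such group is polar and that its Weyl group is generated by
  reflections, so that the order is a cone ordering. In particular,
  the convolution theorem fails for the Loewner ordering of
  rectangular matrices.

  For polar groups we obtain further restrictions on the root
  multiplicities. These answer Eaton's question for all compact groups,
  except those having as a factor a wreath product $O(m)\wr S_k$ with
  $m\geq3$ or a member of an explicit list of representations of rank
  two. These cases remain undecided. A connected irreducible group
  whose orbit space has dimension at least three never satisfies the
  convolution theorem.
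\end{abstract}

\section{Introduction}

\subsection{Geometric background}

Let $G$ be a compact group of orthogonal transformations of a Euclidean
space $V$, and let $\g$ be its Lie algebra. Each $y\in V$ gives rise to
the convex body $K(y)=\conv(Gy)$ with the support function
\[
  h(y,x)=\max_{g\in G}\ip{gy}{x},\qquad x\in V.
\]
We write $x\preceq y$ if $x\in K(y)$. This preorder, called
\emph{$G$-majorization}, depends on $G$ only through its orbits. For the
group of permutation matrices it is the classical majorization.

The group is said to induce a \emph{cone ordering} if some closed convex
cone $D$ meets all orbits and satisfies $h(y,x)=\ip{y}{x}$ for
$x,y\in D$, see \cite{eat84,eat87}. On $D$, the relation $\preceq$ is then
the order generated by the dual cone. The finite groups with this
property are the reflection groups \cite{steer90}.

Infinite examples come from \emph{polar} groups, that is, groups that
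admit a linear subspace $\Sigma$ meeting all orbits and satisfying
$\g\Sigma\perp\Sigma$. Such a subspace is called a \emph{section}. The
elements of $G$ that preserve $\Sigma$ act on it as a finite group
$\Gamma$, the \emph{Weyl group}, and
\begin{equation}
  \label{eq:weyl}
  Gy\cap\Sigma=\Gamma y,\qquad
  h(y,x)=\max_{\sigma\in\Gamma}\ip{\sigma y}{x},\qquad x,y\in\Sigma,
\end{equation}
see \cite{dadok85} and \cite[Ch.~5]{pt88}. If $\Gamma$ is generated by
reflections, then $G$ induces a cone ordering, with $D$ being a chamber
of $\Gamma$. By a theorem of Gichev \cite{gich10}, the polar groups with
such $\Gamma$ are exactly those for which the bodies $K(y)$ form a
semigroup under Minkowski addition. Polarity is a severe restriction:
Dadok \cite{dadok85} showed that each connected polar group has the
orbits of the isotropy representation of a symmetric space.

\subsection{Probabilistic background}

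A function $f$ on $V$ is \emph{$G$-decreasing} if $x\preceq y$ implies
$f(x)\geq f(y)$, and \emph{$G$-increasing} if $-f$ is $G$-decreasing.
Invariant convex functions are $G$-increasing. Let $\sD$ be the family
of non-negative continuous $G$-decreasing functions with compact support.
We say that $G$ has the \emph{convolution property} if
\begin{equation}
  \label{eq:cp}
  f_1*f_2\in\sD\quad\text{for all } f_1,f_2\in\sD.
  \tag{CP}
\end{equation}
In other words, having a density from $\sD$ is preserved by adding
independent random vectors. Since only very regular functions appear in
\eqref{eq:cp}, the necessary conditions derived below also apply to the
usual formulations for integrable or square integrable functions.

For $G=\{\pm1\}$ on the line, \eqref{eq:cp} is Wintner's theorem on
symmetric unimodal distributions. For permutations it is the theorem of
Marshall and Olkin \cite{mo74} on Schur-concave densities. Both are
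special cases of the following result.

\begin{theorem}[see \cite{ep77}]
  \label{thr:ep}
  Every closed subgroup of the orthogonal group that is generated by
  reflections has the convolution property.
\end{theorem}

For an arbitrary $G$, the convolution of two invariant functions with
convex superlevel sets is $G$-decreasing. This is Mudholkar's extension
\cite{mud66} of Anderson's inequality \cite{and55}. However, the
superlevel sets of a general $f\in\sD$ are only unions of the bodies
$K(y)$. Eaton \cite{eat84,eat87} raised the problem of finding the groups
that satisfy \eqref{eq:cp}, and showed that the property can fail for
finite groups of planar rotations. We are not aware of earlier
restrictions on the structure of a general compact group with this
property. Two examples will be kept in mind.

\begin{example}
  \label{ex:loewner}
  Let $O(m)$ act on real $m\times k$ matrices by left multiplication.
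  Then $x\preceq y$ if and only if $y^\top y-x^\top x$ is positive
  semidefinite. The $G$-decreasing functions are the functions of
  $x^\top x$ that decrease in the Loewner order.
\end{example}

\begin{example}
  \label{ex:wreath}
  The wreath product $O(m)\wr S_k$ acts on $(\R^m)^k$ by transforming
  the $k$ blocks separately and permuting them. The $G$-decreasing
  functions are the decreasing Schur-concave functions of the norms of
  the blocks. This group induces a cone ordering, and it is a
  reflection group if $m=1$.
\end{example}

\subsection{Structure of the paper}

Section~\ref{sec:local} constructs $G$-decreasing functions with a
prescribed profile across a given orbit. If the supports of two such
functions barely touch, their convolution is governed by the second
fundamental form of the orbit.

The main result, Theorem~\ref{thr:polar} in Section~\ref{sec:polar},
states that \eqref{eq:cp} forces $G$ to be polar and to induce a cone
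ordering. Nothing is assumed about connectedness, irreducibility or
dimension. Its proof turns \eqref{eq:cp} into two geometric conditions,
which together imply that a generic Dirichlet cone of $G$ is polyhedral.

Section~\ref{sec:mult} shows that most cone orderings also violate
\eqref{eq:cp}. Theorem~\ref{thr:list} leaves, besides reflection groups,
only the groups from Example~\ref{ex:wreath} with $m\geq3$ and certain
representations of rank two as possible factors. We have not been able
to decide these cases, so the classification is complete only up to this
list, see Remark~\ref{rem:open}.

\section{Monotone functions near an orbit}
\label{sec:local}

For $u\in V$, let $G_u$ be its stabiliser, $T_u=\g u$ the tangent space
of its orbit, and $N_u=T_u^\perp$ the normal space. Write
\[
  N_u=Z_u\oplus W_u,
\]
where $Z_u$ consists of the vectors in $N_u$ fixed by $G_u$, and $W_u$ is
its orthogonal complement in $N_u$. Note that $u\in Z_u$. Averaging over
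$G_u$ shows that
\begin{equation}
  \label{eq:average}
  \zeta+\lambda\xi\preceq\zeta+\xi,\qquad
  \zeta\in Z_u,\ \xi\in W_u,\ \lambda\in[0,1].
\end{equation}
The point $u$ is called \emph{regular} if $W_u=\{0\}$. We use the
following consequences of the slice theorem, see \cite{bred72}. The
regular points are those of the principal orbit type, and they form an
open dense set. There are finitely many orbit types, and the points of
the same type as $u$ form a submanifold with the tangent space
$T_u\oplus Z_u$ at $u$.

In the rest of this section $u$ is a fixed unit vector, and the subscript
$u$ is omitted. The components of $z\in N$ are denoted by $z_Z$ and
$z_W$. Put
\[
  s(y)=\tfrac12(1-|y|^2),\quad y\in V,\qquad\quad
  t(z)=-\ip{z}{u},\quad z\in N.
\]
For $v=Xu$ with $X\in\g$, let $q(v)$ be the orthogonal projection of
$X^2u$ on $N$. This is the second fundamental form of $Gu$. It is a
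quadratic $G_u$-equivariant map from $T$ to $N$, and $t(q(v))=|v|^2$.

Each point of a thin tube around $Gu$ can be written as $y=g(u+z)$ with
a small $z\in N$. The formulas $\phi(y)=z_Z$ and $\psi(y)=gz_W$ define
smooth maps on the tube, the first invariant and the second equivariant.
We multiply them by a smooth invariant cutoff function equal to one near
$Gu$, and regard them as compactly supported maps on $V$.

\begin{lemma}
  \label{le:lip}
  There is $c_0\geq1$ such that $x\preceq y$ implies
  \[
    |\phi(x)-\phi(y)|\leq c_0(s(x)-s(y)),\qquad
    |\psi(x)|-|\psi(y)|\leq c_0(s(x)-s(y)).
  \]
\end{lemma}
\begin{proof}
  Let $c_0\geq1$ bound the second derivatives of $\phi$ and $\psi$. For
  each unit vector $e$, the functions $\ip{\phi}{e}-c_0s$ and
  $\ip{\psi}{e}-c_0s$ are convex. The first one is invariant. The
  supremum of the second one over $e$ is the invariant convex function
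  $|\psi|-c_0s$. Thus, $\ip{\phi}{e}-c_0s$ and $|\psi|-c_0s$ are
  $G$-increasing.
\end{proof}

Fix a continuous non-increasing function $\theta$ that equals $1$ on
$(-\infty,0]$ and $0$ on $[1,\infty)$. Let $a\geq0$ be a Lipschitz
function on $Z$ with compact support in $\{t>0\}$, and let $b\geq0$ be a
non-increasing Lipschitz function on $\R_+$ with bounded support. Denote
$P(z)=a(z_Z)b(|z_W|)$. For $\eps,\delta>0$ and $L\geq0$, define
\begin{align*}
  f_{\delta,L}&=\Big(\frac{s}{\delta}
    +\eps\,a\Big(\frac{\phi}{\delta}\Big)
    b\Big(\frac{|\psi|}{\delta}\Big)\Big)_+\,
    \theta\Big(\frac{|\phi|+|\psi|-2c_0s}{\delta}-L\Big),\\
  F_L(z)&=\big(t(z)+\eps P(z)\big)_+\,
    \theta\big(|z_Z|+|z_W|-2c_0t(z)-L\big),\qquad z\in N.
\end{align*}
The function $F_L$ vanishes on $\{t\leq0\}$, and the part of its support
in $\{t\leq c\}$ is bounded for each $c$.

\begin{lemma}
  \label{le:test}
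  Let $\eps$ be sufficiently small, depending on $a$ and $b$ only, and
  let $L$ be fixed.
  \begin{enumerate}[(i)]
  \item $f_{\delta,L}\in\sD$, and $s\geq-O(\delta)$ on the support of
    $f_{\delta,L}$.
  \item Locally uniformly in $v\in T$ and $z\in N$,
    \[
      f_{\delta,L}(u+\sqrt\delta\,v+\delta z)\to
      F_L\big(z-\tfrac12q(v)\big)\quad\text{as }\delta\downarrow0.
    \]
  \item If $y=u+\sqrt\delta\,v+\delta z$ satisfies $f_{\delta,L}(y)>0$,
    $|y-u|=O(\sqrt\delta)$ and $s(y)=O(\delta)$, then $v$, $z$ and
    $f_{\delta,L}(y)$ are bounded as $\delta\downarrow0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let $x\preceq y$. Since $a$ and $b$ are Lipschitz and $b$ is
  non-increasing, Lemma~\ref{le:lip} shows that the value of
  $a(\phi/\delta)b(|\psi|/\delta)$ at $y$ exceeds its value at $x$ by at
  most $c(s(x)-s(y))/\delta$, where $c$ does not depend on $\delta$. So
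  the first factor of $f_{\delta,L}$ is $G$-decreasing if $\eps c\leq1$.
  The second factor is $G$-decreasing by the same lemma. The bound on the
  support holds because $a$ and $b$ are bounded.

  (ii) If $v=Xu$, then
  \[
    \exp(-\sqrt\delta X)(u+\sqrt\delta\,v+\delta z)
    =u+\delta\big(z-\tfrac12X^2u\big)+o(\delta).
  \]
  The functions $s$, $\phi$ and $|\psi|$ are invariant, and the
  differentials of $\phi$ and $\psi$ at $u$ are the orthogonal
  projections on $Z$ and $W$. This yields the limit.

  (iii) Clearly $v$ and $f_{\delta,L}(y)$ are bounded. The second factor
  of $f_{\delta,L}$ gives $|\phi(y)|+|\psi(y)|=O(\delta)$. Hence $y$ lies
  within $O(\delta)$ of a point $u'\in Gu$ with
  $|u'-u|=O(\sqrt\delta)$. The projection of $u'-u$ on $N$ is
  $O(\delta)$, so $z$ is bounded.
\end{proof}

\section{The convolution property and polarity}
\label{sec:polar}

\begin{theorem}
  \label{thr:polar}
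  A compact group with the convolution property is polar, and its Weyl
  group is generated by reflections. In particular, it induces a cone
  ordering.
\end{theorem}

The proof relies on three lemmas, in which \eqref{eq:cp} is assumed. For
$y\in V$, consider the \emph{Dirichlet cone}
\[
  D_y=\{p\in V:\ \ip{y}{p}=h(y,p)\},
\]
that is, the set of points for which $y$ is a nearest point of $Gy$. It
is a closed convex cone in $N_y$, and $y$ is an interior point of $D_y$
relative to $N_y$, because $Gy$ is a compact submanifold. Furthermore,
$p\in D_y$ if and only if $y\in D_p$.

\begin{lemma}
  \label{le:unique}
  If $p$ is regular, then $D_p$ meets each orbit in exactly one point.
\end{lemma}
\begin{proof}
  The origin is regular only for the trivial group, so let $|p|=1$. Fix
  $y$, and let $x$ belong to the face $E$ of $K(y)$ with the outer normal
  $p$. We first show that $x+p\in K(y+w)$ for some $w$ with $|w|\leq1$.

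  The function $\rho(z)=\dist(x+p,K(z))$ is continuous and
  $G$-decreasing. Suppose that its minimum $\eps$ on the closed unit ball
  around $y$ is positive, and put
  \[
    f_1(z)=\min(\rho(z),\eps)\,\theta(|z|-|y|-1),\qquad
    f_2(z)=(1-|z|)_+.
  \]
  Both functions belong to $\sD$, and $(f_1*f_2)(y)=\eps\int f_2$. Since
  $f_1\leq\eps$ and $f_1(x+p)=0$, continuity gives
  $(f_1*f_2)(x)<\eps\int f_2$. This contradicts \eqref{eq:cp}, as
  $x\preceq y$.

  Thus, $x+p=\sum\lambda_ig_i(y+w)$ with positive $\lambda_i$ summing to
  one. Taking the inner product with $p$, we obtain
  \[
    h(y,p)+1=\sum\lambda_i\big(\ip{g_iy}{p}+\ip{g_iw}{p}\big).
  \]
  This forces $g_iw=p$ and $g_iy\in D_p$ for all $i$. Hence
  $x=\sum\lambda_ig_iy$ and $g_ig_1^{-1}\in G_p$. The group $G_p$ fixes
  $g_1y\in N_p$, because $p$ is regular, so $x=g_1y$. Therefore, the
  convex set $E$ is contained in a sphere, and so it is a singleton.
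\end{proof}

\begin{lemma}
  \label{le:interior}
  Each regular point of $D_y$ is an interior point of $D_y$ relative to
  $N_y$.
\end{lemma}
\begin{proof}
  Let $p\in D_y$ be regular and $p\neq y$. By Lemma~\ref{le:unique}, all
  points in a neighbourhood of $p$ have a unique nearest point in $Gy$.
  By \cite[Th.~4.8(6)]{fed59}, a ray of points with the same nearest
  point in a closed set cannot end in the interior of the set of points
  with a unique nearest point. So the segment from $y$ to $p$ extends
  within $D_y$ beyond $p$. Since $y$ is an interior point, so is $p$.
\end{proof}

\begin{lemma}
  \label{le:flat}
  We have $\g Z_u\perp W_u$ for all $u\in V$.
\end{lemma}
\begin{proof}
  The case $u=0$ is trivial, so let $|u|=1$ and use the notation of
  Section~\ref{sec:local}. Fix $\zeta\in Z$ and $\xi\in W$. As
  $\g u\perp\xi$, we may assume that $\zeta\perp u$. If $Xu=0$, then
  $X\zeta=0$. Hence there is $e\in T$ such that
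  \[
    \ip{X\zeta}{\xi}=\ip{Xu}{e},\qquad X\in\g.
  \]
  Suppose that $e\neq0$. Let $S$ be the symmetric operator on $T$ given
  by $\ip{Sv}{v}=\ip{q(v)}{\xi}$. Its trace vanishes, since the mean
  curvature vector of $Gu$ is fixed by $G_u$.

  Put $p_\pm=u\pm\sqrt\delta\,\zeta$ and
  \[
    k_\delta(y)=\Big(1-\frac{\min\{h(y,p_+),h(y,p_-)\}-1}{\delta}\Big)_+
    \theta(|y|-4).
  \]
  The minimum of two $G$-increasing functions is $G$-increasing, so
  $k_\delta\in\sD$. Let $f_\delta=f_{\delta,0}$ and $F=F_0$ be the
  functions from Section~\ref{sec:local} with $a=0$. For a small fixed
  $\lambda\geq0$, we find the asymptotics of $k_\delta*f_\delta$ at
  $x=2u+\lambda\xi$.

  Assume that $k_\delta(x-y)f_\delta(y)>0$. Then $|y|\leq1$. Since
  $\ip{x}{p_\pm}=2$, we also have $\ip{y}{p_\pm}\geq1-\delta$ for one of
  the signs. For this sign,
  \[
    |y-p_\pm|^2+2s(y)=1+|p_\pm|^2-2\ip{y}{p_\pm}\leq(2+|\zeta|^2)\delta.
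  \]
  By Lemma~\ref{le:test}(iii), $y=u+\sqrt\delta\,v+\delta z$ with bounded
  $v$ and $z$. The value $k_\delta(x-y)$ is bounded too, because
  $h(x-y,p_\pm)\geq2-|p_\pm|$.

  Both $p_+$ and $p_-$ are fixed by $G_u$, so $h(x-y,p_\pm)$ is the
  maximum of the smooth function $\ip{x-y}{gp_\pm}$ on $G/G_u$. This
  function is an $O(\sqrt\delta)$ perturbation in the $C^2$-norm of
  $\ip{u+\lambda\xi}{gu}$. For small $\lambda$, the latter attains its
  maximum only at the identity coset, and this maximum is
  non-degenerate. It therefore suffices to maximise over
  $g=\exp(\sqrt\delta X)$ with bounded $X$. With $w=Xu$, Taylor's formula
  gives
  \[
    \ip{x-y}{gp_\pm}=1+\delta\Big(t(z)-\ip{v\mp\lambda e}{w}
    -\tfrac12\ip{(I-\lambda S)w}{w}\Big)+o(\delta).
  \]
  Maximising over $w\in T$ and writing $R=(I-\lambda S)^{-1}$, we arrive
  at
  \[
    \frac{h(x-y,p_\pm)-1}{\delta}\to
    t(z)+\tfrac12\ip{R(v\mp\lambda e)}{v\mp\lambda e}.
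  \]
  Now use Lemma~\ref{le:test}(ii) and dominated convergence, and replace
  $z$ by $z+\frac12q(v)$. It follows that $(k_\delta*f_\delta)(x)$,
  divided by $\delta^{\dim N+\frac12\dim T}$, converges to
  \begin{multline*}
    \Phi(\lambda)=\int_N\int_T F(z)\Big(1-t(z)-\tfrac12|v|^2
    -\tfrac12\ip{Rv}{v}\\
    -\tfrac12\lambda^2\ip{Re}{e}+\lambda|\ip{Rv}{e}|\Big)_+dv\,dz.
  \end{multline*}
  By \eqref{eq:cp} and \eqref{eq:average}, $\Phi(\lambda)\leq\Phi(0)$. On
  the other hand, the integrand is Lipschitz in $\lambda$ and has
  uniformly bounded support, so the right derivative of $\Phi$ at zero
  equals
  \[
    \int_N F(z)\int_{\{|v|^2<1-t(z)\}}
    \Big(|\ip{v}{e}|-\tfrac12\ip{Sv}{v}\Big)dv\,dz.
  \]
  The term with $S$ integrates to zero. The other term is positive, since
  $e\neq0$ and $F(-u/2)>0$. This contradiction shows that $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:polar}]
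  A $G$-decreasing function remains so after multiplication by a
  non-negative function of the projection on the space of fixed vectors.
  Hence \eqref{eq:cp} passes to the orthogonal complement of this space,
  and we may assume that $G$ fixes no non-zero vector.

  Intersect each orbit type with the unit sphere. By Sard's theorem, for
  almost all $u$ the function $\ip{\cdot}{u}$ has only non-degenerate
  critical points on all of these manifolds. Fix such a regular $u$, and
  put $D=D_u$. If $y$ and $-y$ belong to $D$, then $Gy\subset D$, so that
  $y=0$ by Lemma~\ref{le:unique}. Thus, $D$ contains no line.

  \textsl{Step 1. The cone $D$ is polyhedral.} Let a unit vector $y$ span
  an extreme ray of $D$. Then $u\in D_y\subset N_y$, and we write
  $u=\zeta+\xi$ with $\zeta\in Z_y$ and $\xi\in W_y$. By
  Lemma~\ref{le:interior}, $u-\eps y\in D_y$ for some $\eps>0$, whence
  \[
    \ip{y-gy}{u}\geq\tfrac{\eps}{2}|y-gy|^2,\qquad g\in G.
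  \]
  By Lemma~\ref{le:flat}, $\ip{X\zeta}{u}=\ip{X\zeta}{\xi}=0$ for all
  $X\in\g$. So the smooth function $\ip{\zeta-g\zeta}{u}$ on the compact
  manifold $G/G_y$ vanishes at the identity coset together with its
  differential, and
  \[
    |\ip{\zeta-g\zeta}{u}|\leq c\,|y-gy|^2,\qquad g\in G,
  \]
  for some $c$. These two bounds imply that $y\pm\lambda\zeta\in D$ for
  small $\lambda$. By extremality, $\zeta$ is a multiple of $y$.

  Hence $u\in\R y\oplus W_y$. This means that $y$ is a critical point of
  $\ip{\cdot}{u}$ on the set of unit vectors of its orbit type. By the
  choice of $u$, there are at most countably many such $y$. A compact
  linear group is real algebraic, so the set of extreme unit vectors of
  $D$ is semialgebraic by the Tarski--Seidenberg theorem \cite{bcr98}.
  Being countable, it is finite.

  \textsl{Step 2. The space $N_u$ is a section.} Let $E$ be a facet of
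  $D$, and let $y$ be a relatively interior point of $E$. If $g\in G_y$,
  then the linear function $\ip{\cdot}{u-g^{-1}u}$ is non-negative on $D$
  and vanishes at $y$, so it vanishes on $E$. Thus $gE\subset D$, and $g$
  fixes $E$ pointwise by Lemma~\ref{le:unique}. Consequently, all
  relatively interior points of $E$ have the same stabiliser $H$.

  Since $G_u$ fixes $N_u$ pointwise, $G_u\subset H$. The inclusion is
  strict, because $y$ is not regular by Lemma~\ref{le:interior}. Write
  $u=\zeta+\xi$, where $\zeta$ is the average of $u$ over $H$. Then
  $\xi\neq0$ and $\xi\perp E$. For each relatively interior $y\in E$ we
  have $u\in N_y$, so that $\zeta\in Z_y$ and $\xi\in W_y$. In
  particular, $\xi\perp\g E$.

  By Lemma~\ref{le:flat}, $\xi\perp\g\zeta$, and trivially
  $\xi\perp\g\xi$. Hence $\xi\in N_u$, so $N_u=\lin E\oplus\R\xi$ and
  $\xi\perp\g N_u$. The normals to the facets of a cone without lines
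  span the ambient space. Therefore, $N_u\perp\g N_u$. Since
  $\Sigma=N_u$ contains $D$, it meets all orbits, and $G$ is polar.

  \textsl{Step 3. The Weyl group.} By \eqref{eq:weyl}, each facet of $D$
  lies in a hyperplane $(u-\sigma u)^\perp$ with $\sigma\in\Gamma$ and
  $\sigma u\neq u$. Then $\sigma^{-1}$ maps this facet into $D$, and so
  fixes it pointwise. Hence $\sigma$ is the reflection in this facet.

  Let $\Gamma'$ be generated by these reflections. Each $\Gamma'$-orbit
  in $\Sigma$ meets $D$, namely at a point where $\ip{\cdot}{u}$ is
  maximal on this orbit. By Lemma~\ref{le:unique}, $\Gamma u=\Gamma'u$.
  The stabiliser of $u$ in $\Gamma$ is trivial, since $u$ is regular.
  Thus $\Gamma=\Gamma'$, and $D$ is a chamber of this reflection group.
\end{proof}

\begin{corollary}
  If $m,k\geq2$, then the functions of $m\times k$ matrices $x$ that
  decrease in the Loewner order of $x^\top x$ are not closed under
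  convolution, even if they are non-negative, continuous and compactly
  supported.
\end{corollary}
\begin{proof}
  In Example~\ref{ex:loewner}, let $E_{ij}$ be the matrix units and take
  $u=E_{11}$. Then $E_{12}\in Z_u$ and $E_{22}\in W_u$. The infinitesimal
  rotation in the first two coordinates maps $E_{12}$ to $E_{22}$, so the
  conclusion of Lemma~\ref{le:flat} fails.
\end{proof}

\section{The convolution property for cone orderings}
\label{sec:mult}

\subsection{Restrictions on multiplicities}

Let $G$ have the convolution property. As above, assume that it fixes no
non-zero vector, and let $\Sigma$, $\Gamma$ and $D$ be as in the proof of
Theorem~\ref{thr:polar}. The unit normals to the mirrors of $\Gamma$
that are non-negative on $D$ are called \emph{roots}. The inner normals
$\alpha_1,\dots,\alpha_r$ to the facets of $D$ are the simple roots. They
form a basis of $\Sigma$, and the angle between $\alpha_i$ and $\alpha_j$
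is $\pi-\pi/n_{ij}$ with an integer $n_{ij}\geq2$, see \cite{hum90}.

We need the following standard facts, see \cite{bco16,dadok85,pt88}. The
identity component $G^0$ has the orbits of the isotropy representation of
a symmetric space, possibly with a Euclidean factor. The mirrors of the
restricted roots of this space are among the mirrors of $\Gamma$.
Merging the root spaces of proportional restricted roots, we obtain an
orthogonal decomposition
\[
  V=\Sigma\oplus\bigoplus_\alpha V_\alpha
\]
over the roots $\alpha$ of $\Gamma$, where some $V_\alpha$ may be trivial.
For $u,\xi\in\Sigma$, the space $T_u$ is the sum of all $V_\alpha$ with
$\ip{\alpha}{u}\neq0$, and the second fundamental form of $Gu$ satisfies
\begin{equation}
  \label{eq:shape}
  \ip{q(v)}{\xi}=-\sum_{\ip{\alpha}{u}\neq0}
  \frac{\ip{\alpha}{\xi}}{\ip{\alpha}{u}}\,|v_\alpha|^2,\qquad v\in T_u,
\end{equation}
where $v_\alpha$ is the component of $v$ in $V_\alpha$. Moreover, each
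$G_u$-orbit in $N_u$ meets $\Sigma$.

The \emph{multiplicity} $\dim V_\alpha$ is the drop in the dimension of
orbits at generic points of the mirror of $\alpha$, so it is the same for
$\Gamma$-conjugate mirrors. Let $m_i$ be the multiplicity of $\alpha_i$.
Then $m_i=m_j$ if $n_{ij}$ is odd.

\begin{theorem}
  \label{thr:mult}
  If $G$ has the convolution property, then the following statements hold
  for all $i\neq j$.
  \begin{enumerate}[(i)]
  \item If $n_{ij}=3$, then $m_i=m_j=0$.
  \item If $n_{ij}=4$, then $m_j\neq1$.
  \item If $n_{ij}\geq6$ and $m_j=0<m_i$, then $(n_{ij}/2-3)m_i\geq2$.
  \end{enumerate}
\end{theorem}

These conditions come from the following bound on the distribution of
the second fundamental form. We use the notation of
Section~\ref{sec:local}, and $\kappa_d$ denotes the volume of the unit
ball in $\R^d$.

\begin{lemma}
  \label{le:density}
  Assume \eqref{eq:cp}. Let $u$ be a unit vector such that
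  $d=\dim W\geq1$ and $G_u$ is transitive on the unit sphere of $W$. For
  a continuous compactly supported function $A\geq0$ on $Z$, let $\mu_A$
  be the image of the measure $A(q(v)_Z)\,dv$ on $T$ under the map
  $v\mapsto q(v)_W$. Then $\mu_A$ is finite, and
  \begin{equation}
    \label{eq:density}
    \mu_A(d\xi)\leq\frac{\mu_A(W)}{\kappa_d|\xi|^d}\,d\xi
    \quad\text{on } W\setminus\{0\}.
  \end{equation}
\end{lemma}
\begin{proof}
  Finiteness follows from $|v|^2=t(q(v)_Z)$. Take $a$, $b$ and $\eps$ as
  in Lemma~\ref{le:test}, and let $x=2u+\delta z$ with $z\in N$. If
  $f_{\delta,L_1}(y)f_{\delta,L_2}(x-y)>0$, then the identity
  \[
    s(y)+s(x-y)+|y-x/2|^2=1-|x|^2/4=O(\delta)
  \]
  and Lemma~\ref{le:test}(i) show that Lemma~\ref{le:test}(iii) applies
  to both $y$ and $x-y$. Substitute $y=u+\sqrt\delta\,v+\delta z'$. By
  dominated convergence, $(f_{\delta,L_1}*f_{\delta,L_2})(x)$, divided by
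  $\delta^{\dim N+\frac12\dim T}$, converges to
  \begin{equation}
    \label{eq:model}
    \int_T(F_{L_1}*F_{L_2})(z-q(v))\,dv,
  \end{equation}
  where the convolution is taken in $N$. By \eqref{eq:cp} and
  \eqref{eq:average}, this expression does not decrease if $z_W$ is
  multiplied by $\lambda\in[0,1]$.

  Restrict $z$ to a ball $|z|\leq c$. Only $v$ with $|v|^2\leq c$
  contribute to \eqref{eq:model}, so $z-q(v)$ stays in a ball $B$ that
  does not depend on $L_1$ and $L_2$. For large $L$ we have
  $F_L=F'_L+\eps P$, where $F'_L$ is the function $F_L$ with $a=0$. On
  each bounded set, $F'_L$ equals $t_+$ if $L$ is sufficiently large.

  Choose $L_2$ so that $F'_{L_2}=t_+$ on $B-\supp P$. The part of
  $\supp F_{L_2}$ on which $t$ does not exceed its supremum over $B$ is
  bounded. So we can then choose $L_1$ such that
  $F'_{L_1}*F_{L_2}=t_+*F_{L_2}$ on $B$. With this choice,
  \[
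    F_{L_1}*F_{L_2}=t_+*F_{L_2}+\eps\,P*t_++\eps^2P*P\quad\text{on } B.
  \]
  The first two terms depend only on $t$, so their contribution to
  \eqref{eq:model} does not depend on $z_W$. Since $c$ is arbitrary,
  \[
    \xi\mapsto\int_T(P*P)(\zeta+\xi-q(v))\,dv
  \]
  is non-increasing along the rays of $W$ for each $\zeta\in Z$.

  This function equals $\mu_A*\beta*\beta$, where $\beta(\xi)=b(|\xi|)$
  and $A=(a*a)(\zeta-\cdot)$. It is $G_u$-invariant, hence radial. A
  non-negative radial non-increasing function is bounded at $\xi$ by its
  integral divided by $\kappa_d|\xi|^d$. Letting $\beta$ run through an
  approximate identity gives \eqref{eq:density} for this $A$.

  The bound is linear in $A$, so it holds for mixtures of these functions
  over $\zeta$. If the support of $a$ shrinks to a point, such mixtures
  approximate any continuous compactly supported $A\geq0$ uniformly, with
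  supports in a fixed compact set. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:mult}]
  Let $n=n_{ij}\geq3$, and let $u$ be a unit vector in the relative
  interior of the facet of $D$ orthogonal to $\alpha_i$. Then
  $N=\Sigma\oplus V_{\alpha_i}$. The group $G_u$ fixes this facet
  pointwise by Step~2 of the proof of Theorem~\ref{thr:polar}, it maps
  $\alpha_i$ to $-\alpha_i$ by one of its elements, and all its orbits in
  $N$ meet $\Sigma$. Therefore,
  \[
    Z=\Sigma\cap\alpha_i^\perp,\qquad W=\R\alpha_i\oplus V_{\alpha_i},
  \]
  and $G_u$ is transitive on the unit sphere of $W$. So
  Lemma~\ref{le:density} applies with $d=m_i+1$.

  Besides $\alpha_i$, the roots in the plane spanned by $\alpha_i$ and
  $\alpha_j$ are
  \[
    \beta_k=\sin(k\pi/n)\,e-\cos(k\pi/n)\,\alpha_i,\qquad
    k=1,\dots,n-1.
  \]
  Here $e$ is a unit vector orthogonal to $\alpha_i$ with $\ip{u}{e}>0$,
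  and $\beta_1=\alpha_j$. The multiplicity of $\beta_k$ is $m_j$ for odd
  $k$ and $m_i$ for even $k$. Let $T'$ be the sum of the spaces
  $V_{\beta_k}$. Assume that some $V_{\beta_k}$ with $k<n/2$ is
  non-trivial, and let $l$ be the smallest such $k$. We claim that
  \begin{equation}
    \label{eq:count}
    \dim T'-\dim V_{\beta_l}\geq m_i+2.
  \end{equation}

  Choose $\omega\in D$ orthogonal to $\alpha_i$ and $\alpha_j$ and to no
  other simple root, so that $\omega=0$ if $r=2$. By \eqref{eq:shape},
  $Q(v)=-\ip{q(v)}{\omega}$ is a positive semidefinite form on $T$ with
  the kernel $T'$. Since $\omega\in Z$, the space $T'$ is
  $G_u$-invariant.

  For a continuous compactly supported $\chi\geq0$, the weight
  $\chi(|v|^2)\exp(-\lambda Q(v))$ has the form $A(q(v)_Z)$ required in
  Lemma~\ref{le:density}. Normalise it, let $\lambda\to\infty$, and then
  let $\chi$ concentrate at $1$. The resulting measures converge weakly
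  to the uniform distribution on the unit sphere of $T'$. Thus, if $v$
  has this distribution, then $\eta=q(v)_W$ has a density bounded by
  $1/(\kappa_d|\xi|^d)$ at all $\xi\neq0$.

  By \eqref{eq:shape},
  \[
    \ip{\eta}{\alpha_i}=\frac{1}{\ip{u}{e}}
    \sum_{k=1}^{n-1}\cot(k\pi/n)\,|v_{\beta_k}|^2.
  \]
  The maximum of this form on the unit sphere of $T'$ is
  $c=\cot(l\pi/n)/\ip{u}{e}>0$, and it is attained on the unit sphere of
  $V_{\beta_l}$. The event $\{\ip{\eta}{\alpha_i}>c-\eps\}$ contains a
  neighbourhood of the latter sphere with radius of the order
  $\sqrt\eps$. So its probability is at least a positive constant times
  $\eps^{(\dim T'-\dim V_{\beta_l})/2}$.

  The distribution of $\eta$ is $G_u$-invariant, so $|\eta|\leq c$. The
  same event therefore confines $\eta$ to a cap of height $\eps$ in the
  ball of radius $c$. The cap has volume $O(\eps^{(d+1)/2})$, and the
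  density of $\eta$ is bounded there. Comparing the exponents proves
  \eqref{eq:count}.

  If $n=3$ and $m_i=m_j>0$, then the left-hand side of \eqref{eq:count}
  is $m_i$, which is impossible. If $n=4$ and $m_j>0$, it is $m_i+m_j$,
  whence $m_j\geq2$. In case (iii), $n$ is even, $l=2$, and the left-hand
  side is $(n/2-2)m_i$.
\end{proof}

\subsection{The list of possible groups}

For a root system of type $BC_2$, the multiplicities of proportional
roots are added, in agreement with the convention above.

\begin{theorem}
  \label{thr:list}
  Let $G$ have the convolution property. Then $V$ is an orthogonal sum of
  invariant subspaces such that the orbits of $G$ are the products of its
  orbits in the summands, and each summand is of one of the following
  kinds.
  \begin{enumerate}[(a)]
  \item $G$ has the orbits of a finite reflection group, possibly
    trivial, or of the full orthogonal group.
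  \item $G$ has the orbits of $O(m)\wr S_k$ on $(\R^m)^k$, where $m\geq3$
    and $k\geq2$.
  \item $G^0$ has the orbits of the isotropy representation of an
    irreducible symmetric space of rank two, whose root system is $G_2$,
    or is $B_2$ or $BC_2$ with both multiplicities at least two.
  \end{enumerate}
  Conversely, $G$ has the convolution property if it admits such a
  decomposition with all summands of kind (a).
\end{theorem}
\begin{proof}
  \textsl{Necessity.} The fixed vectors form a summand of kind (a), and
  we pass to its complement. To each irreducible factor of $\Gamma$
  attach the span of its roots $\alpha$ and of the corresponding spaces
  $V_\alpha$. The isotropy representation of a symmetric space is the
  product of those of its irreducible factors, and
  $Gy=\bigcup_{\sigma\in\Gamma}G^0\sigma y$ for $y\in\Sigma$. So these
  subspaces are invariant, and the orbits of $G$ are products.

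  Consider one factor of $\Gamma$. If all its multiplicities vanish, or
  if its rank is one, we are in case (a). Assume that neither holds.

  Let the rank be $k\geq3$. By Theorem~\ref{thr:mult}(i), the
  multiplicity vanishes at both ends of each edge with label $3$ in the
  Coxeter diagram, and so at all conjugate vertices. By the
  classification of finite reflection groups \cite{hum90}, the only
  vertex that can remain is the terminal vertex of the edge with label
  $4$ in $B_k$. The roots of positive multiplicity are then $k$ mutually
  orthogonal vectors. Their common multiplicity $m-1$ is at least two by
  Theorem~\ref{thr:mult}(ii). Thus, the orbits of $G^0$ are products of
  $k$ spheres in $(\R^m)^k$, and $\Gamma$ permutes their radii. This is
  case (b).

  Finally, let the factor be dihedral with $n$ mirrors. The mirrors of
  positive multiplicity are those of a crystallographic root system. If
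  all multiplicities are positive, then $n\in\{3,4,6\}$, and parts (i)
  and (ii) of Theorem~\ref{thr:mult} lead to case (c). Otherwise, exactly
  $n/2$ mirrors have positive multiplicity, so $n\in\{4,6,8,12\}$. For
  $n=4$, part (ii) gives case (b) with $k=2$. Part (iii) excludes $n=6$,
  and shows that the multiplicity is at least two if $n=8$. So $n=8$ and
  $n=12$ lead to case (c).

  \textsl{Sufficiency.} A product of groups of kind (a) is a closed group
  generated by reflections, and Theorem~\ref{thr:ep} applies.
\end{proof}

\begin{corollary}
  Let $G$ be connected and irreducible, let $\dim V\geq2$, and assume
  that the orbit space $V/G$ is not two-dimensional. Then $G$ has the
  convolution property if and only if it is transitive on the unit
  sphere.
\end{corollary}
\begin{proof}
  There is only one summand in Theorem~\ref{thr:list}. The orbits are
  connected, which excludes finite groups and case (b). In case (c) the
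  orbit space is two-dimensional.
\end{proof}

\begin{example}
  The convolution theorem fails for the adjoint action of every compact
  simple Lie group of rank at least three. It also fails for the
  majorization of eigenvalues of real symmetric or Hermitian matrices of
  order at least three, and for the weak majorization of singular values
  of real $k\times l$ matrices with $k,l\geq2$. All these are cone
  orderings, so the converse of Theorem~\ref{thr:polar} is false.
\end{example}

\begin{remark}
  \label{rem:open}
  The groups in cases (b) and (c) satisfy the inequality
  \eqref{eq:count}, and we do not know whether they have the convolution
  property. Case (c) consists of the two-sided unitary actions on complex
  $2\times k$ matrices with $k\geq3$ and on quaternionic $2\times k$
  matrices with $k\geq2$, the adjoint actions of $SO(5)$ and $G_2$, and
  the isotropy representations of $SO(10)/U(5)$,
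  $E_6/\mathrm{Spin}(10)U(1)$ and $G_2/SO(4)$. The smallest undecided
  example is $O(3)\wr S_2$ acting on $\R^6$.
\end{remark}

\end{document}
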